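\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\res}{\mathfrak{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cha}{char}

\title[Cremona special point sets]{Cremona special point sets: short proofs and a counterexample in characteristic two}
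\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantat and Dolgachev stated that every Cremona special point set is a Halphen, Coble or Harbourne set. We show that this is false in characteristic $2$, where eleven critical points of a plane sextic give a new example. We give short proofs of the rest of their theorem, apart from one assertion on sets of ten points. The original argument for that assertion has a gap, and we leave it open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\bbK$, and let $X$ be the blow-up of $\bbP^2_\bbK$ at $n\ge 9$ points. The automorphisms of $X$ act on its Picard group through an infinite Coxeter group. Coble asked when they fill a subgroup of finite index, and the Main Theorem of Cantat and Dolgachev \cite{CD} proposes a complete list.

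Our aim was a simpler proof of that theorem. No proof at full strength can exist, because the theorem fails in characteristic $2$. In the other characteristics we fall short by one assertion on ten points, and we give a short reduction of the theorem to that assertion. No result of \cite{CD} is used in our proofs.

\subsection{The Weyl group}
Let $\calP=(p_1,\dots,p_n)$ be the ordered set of points which are blown up; infinitely near points are allowed. The total transforms of a line and of the exceptional curves give a basis $(e_0,\dots,e_n)$ of $\Pic(X)$. A basis obtained in this way from some morphism $X\to\bbP^2$ is called \textbf{geometric}. We write $(d;m_1,\dots,m_n)$ for $de_0-\sum m_ie_i$, with exponents for repeated entries and final zeros omitted. The canonical class is $K=K_X=-(3;1^n)$.

A class $\alpha$ of square $-2$ defines the reflection $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. The classes
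\[
\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\le i<n)
\]
form a basis of $K^\perp$. For $m\le n$, let $\bbE_m$ be the lattice spanned by $\alpha_0,\dots,\alpha_{m-1}$, and let $W_m$ be the group generated by the corresponding reflections $s_0,\dots,s_{m-1}$. Put $W=W_n$. The $\alpha_i$ lie in a single $W$-orbit, whose elements are the \textbf{real roots}. The image $\Aut(X)^*$ of $\Aut(X)$ in the isometry group of $\Pic(X)$ is contained in $W$, by a theorem of Kantor and Nagata \cite{Nagata}.

\subsection{Cremona special point sets}
The set $\calP$ is \textbf{Cremona special} if $\Aut(X)^*$ has finite index in $W$. It is \textbf{unnodal} if $X$ has no $(-2)$-curve, that is, no smooth rational curve of square $-2$. Irreducible curves are understood to be reduced. Following \cite{CD}, we say that $\calP$ is
\begin{itemize}
\item a \textbf{Halphen set} if $n=9$ and $|-mK|$ is a pencil without base points for some $m>0$; the least such $m$ is the \textbf{index};
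\item a \textbf{Coble set} if $n=10$, $|-K|$ is empty, and $|-2K|$ consists of an irreducible curve;
\item a \textbf{Harbourne set} if $\cha\bbK>0$ and $\calP$ is an unnodal set of smooth points of an irreducible cuspidal cubic.
\end{itemize}
The finiteness condition in the definition of Harbourne sets in \cite{CD} is automatic; see the proof of Theorem \ref{harbourne}. For a Coble set, the curve in $|-2K|$ has arithmetic genus $0$ and is therefore smooth. Its image in the plane is the \textbf{Coble sextic}, which is singular exactly along $\calP$.

A \textbf{critical point} of a ternary form is a common zero of its three partial derivatives. We call a Cremona special set of ten points \textbf{exotic} if it lies on no cubic and is not a Coble set.

\begin{main}
Let $\bbK$ be an algebraically closed field.
\begin{itemize}
\item[(A)] Every Cremona special set $\calP$ is unnodal and satisfies one of the following:
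\begin{itemize}
\item[(i)] $n=9$ and $\calP$ is a Halphen set;
\item[(ii)] $n=10$ and $\calP$ is a Coble set;
\item[(iii)] $n\ge10$, $\cha\bbK>0$, and $\calP$ is a Harbourne set;
\item[(iv)] $n\ge11$, $\cha\bbK=2$, and $\calP$ consists of a Coble set together with further critical points of its Coble sextic;
\item[(v)] $\calP$ contains an exotic set.
\end{itemize}
\item[(B)] Unnodal Halphen sets, unnodal Coble sets and Harbourne sets are Cremona special.
\item[(C)] If $\cha\bbK=2$, there is a Cremona special set of eleven points for which both $|-K|$ and $|-2K|$ are empty.
\end{itemize}
\end{main}

\begin{remark}
a.-- The theorem stated in \cite{CD} is (B) together with (A) without cases (iv) and (v). Part (C) disproves it, and also disproves its corollary that $-K$ or $-2K$ is effective on every Cremona special surface.

b.-- If $\cha\bbK\ne2$, the statement of \cite{CD} is equivalent to the absence of exotic sets. \emph{We know no exotic set, but we do not prove that there is none.} Section \ref{sec:gap} explains why the argument of \cite{CD} does not prove it either.
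\end{remark}

\subsection{Methods and earlier work}
The proof in \cite{CD} relies on Gizatullin's theorem on parabolic automorphisms, on theorems of Deodhar and of Benoist and de la Harpe on Coxeter groups, on double covers of quartic Del Pezzo surfaces, on the generation of the $2$-congruence subgroup of $W_{10}$, and on strong approximation for spin groups. Here one element of $W$, given in \eqref{t}, replaces the first three. Bertini involutions and a table of three lines replace the next two (Section \ref{sec:coble}). An explicit root replaces the last (Lemma \ref{arith}).

From \cite{CD} we keep the plan of passing to subsets of nine and ten points, and the reduction of the case of a cubic to the statement of Lemma \ref{arith}. The use of quadratic transformations in Section \ref{sec:regular} goes back to Noether and Nagata \cite{Nagata,DO}. Lemma \ref{torelli} is a known Torelli-type argument \cite{Looijenga,Harbourne,McMullen}, and the idea of letting an automorphism act on $\Pic^0$ of an anticanonical curve occurs in Gizatullin's work \cite{Gizatullin}. For $n=10$, Lemma \ref{finite} is a weak form of a theorem of Coble \cite{Coble}, proved by Looijenga, by Cossec and Dolgachev \cite{CoD}, and by Allcock \cite{Allcock}. The list \eqref{list} is Coble's list of discriminant conditions.

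The $21$ critical points of a sextic in characteristic $2$ are familiar from supersingular K3 surfaces \cite{DK,Shimada1}, and Shimada \cite{Shimada2} used Cremona transformations centered at them. The differential of the Coble sextic is studied by Katsura and Kond\=o \cite{KK}. We have not seen the consequence (C) in the literature.

\section{Regular point sets}\label{sec:regular}

In this section we show that a Cremona special set stays in general position under every sequence of quadratic transformations, and deduce that it is unnodal.

\subsection{Quadratic transformations}
The reflections $s_1,\dots,s_{n-1}$ generate all permutations of the $m_i$. The reflection $s_0$ adds
\[
c=d-m_1-m_2-m_3
\]
to each of $d,m_1,m_2,m_3$. Each of the classes
\begin{equation}\label{list}
(0;1,-1),\quad(1;1^3),\quad(2;1^6),\quad(3;2,1^7),\quad(4;3,1^9)
\end{equation}
is obtained from the preceding one by permutations and one step with $c=1$, so they are real roots (the last one when $n\ge10$). Let $f=(3;1^9)$. Then $f-\alpha_1=(3;2,0,1^7)$ is a real root, and $t=s_1s_{f-\alpha_1}\in W$ satisfies
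\begin{equation}\label{t}
t(f)=f,\qquad t(\alpha_1)=\alpha_1+2f.
\end{equation}

Call a geometric basis \textbf{good} if it comes from $n$ distinct points of the plane, no three collinear. If $w\in W$ and $(we_i)_i$ is good, then $(ws_je_i)_i$ is geometric. Indeed, for $j>0$ we exchange two points, and for $j=0$ we compose with the quadratic transformation centered at the first three.

We say that $\calP$ is \textbf{regular} if no real root is effective.

\begin{lemma}\label{good}
The set $\calP$ is regular if and only if $(we_i)_i$ is a good geometric basis for every $w\in W$.
\end{lemma}

\begin{proof}
If $(we_i)_i$ is geometric but not good, some real root $w(e_i-e_j)$ or $w(e_0-e_i-e_j-e_k)$ is effective. Induction on the length of $w$ gives the direct implication. Conversely, if all these bases are good, every real root $we_1-we_2$ is the difference of two disjoint $(-1)$-curves, and is not effective.
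\end{proof}

For $\calP$ regular, let $\calP_w$ be the ordered point set attached to $(we_i)_i$. It is regular, and is defined up to a projective transformation. Lifting projective transformations to the blow-up, we see that
\begin{equation}\label{orbit}
\calP_w\text{ and }\calP_{w'}\text{ are projectively equivalent}\iff w'w^{-1}\in\Aut(X)^*.
\end{equation}
Subsets of a regular set are regular, because real roots pull back to real roots.

\begin{lemma}\label{cubic}
A cubic through at least eight points of a regular set is irreducible, and is smooth at these points.
\end{lemma}

\begin{proof}
If the cubic is the sum of a line and a conic, then the line contains three of the points or the conic contains six. Either case, or a singularity at one of the points, makes a permutation of a root in \eqref{list} effective.
\end{proof}

\subsection{Special, regular and unnodal sets}

\begin{proposition}\label{basic}\
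\begin{enumerate}
\item A Cremona special set is regular, and its subsets of at least nine points are Cremona special.
\item A regular set is unnodal.
\item Suppose that $-K$ is nef, or that $|-mK|$ contains an irreducible curve for some $m>0$. If $\calP$ is unnodal, then it is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $w\alpha_1$ is effective. Some power $wt^Nw^{-1}$ with $N>0$ lies in $\Aut(X)^*$. By \eqref{t}, the class $w\alpha_1+2kN\,wf$ is then effective for every $k\in\bbZ$. Intersecting with an ample class which is not orthogonal to $wf$ gives a contradiction.

In particular the points are distinct, so we may assume that a given subset is $(p_1,\dots,p_m)$. The group $\Aut(X)^*\cap W_m$ has finite index in $W_m$. The corresponding automorphisms preserve the exceptional curve over each $p_j$ with $j>m$, so they descend to the blow-up of the subset.

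(2) Let $R$ be a $(-2)$-curve. Among the bases $(we_i)_i$, choose one in which the class $(d;m_1,\dots,m_n)$ of $R$ has the least degree $d$, and $m_1\ge\dots\ge m_n$. Since the $we_i$ with $i>0$ are $(-1)$-curves, all $m_i$ are nonnegative. Minimality gives $d\ge m_1+m_2+m_3$. Hence
\[
\sum_i m_i(m_i-m_3)\le d(m_1-m_3)+d(m_2-m_3)\le d(d-3m_3).
\]
Since $K\cdot R=0$, we have $\sum m_i=3d$, and the inequality becomes $\sum m_i^2\le d^2$. This contradicts $R^2=-2$.

(3) A geometric basis which is not good gives a smooth rational curve $Z$ of degree $0$ or $1$ with $Z^2\le-2$. A member of $|-mK|$ has degree $3m$, so it differs from $Z$. Under either hypothesis, then, $K\cdot Z\le0$, and $Z$ is a $(-2)$-curve by adjunction. So if $\calP$ is unnodal, all geometric bases are good. We conclude by induction on the length of $w$ and Lemma \ref{good}.
\end{proof}

\section{Halphen surfaces}

We now study regular sets on a cubic, and settle the case of nine points.

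\subsection{Restriction to a cubic}
Let $\calP$ be a regular set on a cubic. By Lemma \ref{cubic}, the strict transform $C$ of the cubic is an irreducible member of $|-K|$, isomorphic to the cubic. Let $\res\colon\Pic(X)\to\Pic(C)$ be the restriction map. It sends $K^\perp$ to $\Pic^0(C)$.

We use the following standard facts. The group $\Pic^0(C)$ is an elliptic curve, $\mathbb G_m$ or $\mathbb G_a$, according as $C$ is smooth, nodal or cuspidal. A nontrivial line bundle of degree $0$ has no cohomology. A line bundle of degree $1$ has $h^0=1$, and equals $\calO_C(x)$ for a unique smooth point $x$. Translation by $a\in\Pic^0(C)$ is an automorphism of $C$, which adds $ka$ to every class of degree $k$.

\begin{lemma}\label{torelli}
If $\res$ takes finitely many values on the real roots, then $\calP$ is Cremona special.
\end{lemma}

\begin{proof}
The restriction of $\res\circ w$ to $K^\perp$ is determined by its values on the $\alpha_i$, so there are only finitely many such restrictions. Hence the $w$ with $\res\circ w=\res$ on $K^\perp$ form a subgroup of finite index in $W$. For such a $w$, there is $a\in\Pic^0(C)$ with
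\[
\res(wD)=\res(D)+(D\cdot C)\,a\qquad\text{for all }D\in\Pic(X).
\]
Translation by $a$ therefore carries $\res(e_i)$ to $\res(we_i)$ for all $i$. The case $i=0$ shows that it is induced by a projective transformation between the two plane models of $C$. The cases $i>0$ show that this transformation maps $\calP$ to $\calP_w$. By \eqref{orbit}, $w\in\Aut(X)^*$.
\end{proof}

\subsection{Sets of nine points}
Nine points always lie on a cubic. For a regular set of nine points, choose one and put $\epsilon=\res(-K)\in\Pic^0(C)$.

\begin{lemma}\label{index}
A regular set of nine points is a Halphen set of index $m$ if and only if $\epsilon$ has order $m$. It is a Halphen set of index at most $k$ if and only if $h^0(-kK)\ge2$.
\end{lemma}

\begin{proof}
Let $m\le\infty$ be the order of $\epsilon$. The exact sequences
\[
0\to\calO_X((k-1)C)\to\calO_X(kC)\to\calO_C(k\epsilon)\to0
\]
give $h^0(kC)=1$ and $h^1(kC)=0$ for $0\le k<m$. If $m$ is finite, they give $h^0(mC)=2$, with a section that vanishes nowhere on $C$. So $|mC|$ is a pencil without base points.
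\end{proof}

\begin{theorem}\label{halphen}
A set of nine points is Cremona special if and only if it is an unnodal Halphen set.
\end{theorem}

\begin{proof}
Let $\calP$ be Cremona special. By Proposition \ref{basic} it is regular and unnodal. Suppose that $\epsilon$ has infinite order. Then $|-K|=\{C\}$, so every automorphism preserves $C$. An automorphism acting as $t^N$, with $N>0$, induces an automorphism $u$ of the algebraic group $\Pic^0(C)$. Since $f=-K$, formula \eqref{t} gives
\[
u(\epsilon)=\epsilon,\qquad u(\res(\alpha_1))=\res(\alpha_1)+2N\epsilon.
\]
The multiples of $\epsilon$ are Zariski dense, so $u$ is the identity. Then $2N\epsilon=0$, a contradiction.

Conversely, an unnodal Halphen set is regular by Proposition \ref{basic}(3). We have $K^\perp=\bbE_8\oplus\bbZ K$, so every real root is $v+kK$, where $v$ is one of the $240$ roots of $\bbE_8$. Since $\res(K)$ has finite order, Lemma \ref{torelli} applies.
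\end{proof}

\section{Coble surfaces}\label{sec:coble}

This section gives a criterion for a set of ten or eleven points to be Cremona special. It applies to Coble sets, and will also apply to the counterexample.

\subsection{Bertini involutions}
We recall some classical facts, valid in every characteristic (see \cite{Demazure}, and \cite[\S5]{DM} for characteristic $2$). Take eight distinct points, no three on a line, no six on a conic, and not all on a cubic singular at one of them. Their blow-up $S$ is a Del Pezzo surface of degree $1$. The pencil $|-K_S|$ has irreducible members and a single base point $o$. The \textbf{Bertini involution} of $S$ acts on the smooth locus of each member as the inversion of the group law with origin $o$. It acts on $\Pic(S)$ by
\[
\beta(v)=-v+2(v\cdot K_S)K_S,
\]
which is the central involution of $W_8$. We regard $\beta$ as an element of $W_n$ fixing $e_9,\dots,e_n$.

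\begin{lemma}\label{finite}
For $n=10$ or $11$, the conjugates of $\beta$ generate a subgroup $H$ of finite index in $W_n$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the finite set of roots obtained from \eqref{list} by permutations and a change of sign. Apply $s_0$ to a permutation of a root in \eqref{list}. If $c\le0$ or $d\le1$, the result is again in $\Delta$. Here are the other cases, with the triple $(m_1,m_2,m_3)$ written over the arrow:
\begin{align*}
(2;1^6)&\xrightarrow{1,0,0}(3;2,1^7), & (2;1^6)&\xrightarrow{0,0,0}(4;2^3,1^6),\\
(3;2,1^7)&\xrightarrow{2,0,0}(4;3,1^9), & (3;2,1^7)&\xrightarrow{1,1,0}(4;2^3,1^6),\\
(3;2,1^7)&\xrightarrow{1,0,0}(5;3,2^3,1^6), & (4;3,1^9)&\xrightarrow{1,1,1}(5;3,2^3,1^6),\\
(3;2,1^7)&\xrightarrow{0,0,0}(6;3^3,2,1^7), & (4;3,1^9)&\xrightarrow{1,1,0}(6;3^3,2,1^7).
\end{align*}
Three new types appear, the last only for $n=11$.

Write $\alpha\sim\gamma$ if $\alpha\in H\gamma$. Since $H$ is normal, $W_n$ preserves this relation. We have
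\begin{align*}
(4;2,2,2,1,1^5)&\sim(2;0,0,0,1,1^5),\\
(5;2,2,3,2,1^5,1)&\sim(3;0,0,1,2,1^5,1),\\
(6;2,3,3,3,1^5,1,1)&\sim(4;0,1,1,3,1^5,1,1).
\end{align*}
The first line is given by $\beta$. The second is the image of the first under the reflection in $e_0-e_3-e_4-e_{10}$. For $n=11$, the third is the image of the second under the reflection in $e_0-e_2-e_4-e_{11}$. The right-hand sides lie in $\Delta$. So $H\Delta$ is stable under every $s_j$, and contains all real roots.

The reflections in real roots thus have a finite image $\Sigma$ in $W_n/H$. The set $\Sigma$ generates this group and is stable under conjugation. A shortest word in $\Sigma$ has no repeated letter, because a subword $sx_1\cdots x_ks$ can be replaced by the $k$ letters $(sx_1s)\cdots(sx_ks)$. (This is Dietzmann's argument.) Hence $W_n/H$ is finite.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}\label{criterion}
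Let $\calP$ be a regular set of ten or eleven points. Suppose that, for every $w\in W$, any nine points of $\calP_w$ form a Halphen set of index at most $2$. Then $\calP$ is Cremona special.
\end{proposition}

\begin{proof}
Write $\calP_w=(q_1,\dots,q_n)$. By regularity, the blow-up $S$ of $q_1,\dots,q_8$ is a Del Pezzo surface. Let $j\ge9$, and let $F\in|-K_S|$ pass through $q_j$. It is smooth there by Lemma \ref{cubic}. Since $-K_S$ restricts to $\calO_F(o)$, the class $\epsilon$ of the set $(q_1,\dots,q_8,q_j)$ is $\calO_F(o-q_j)$. By Lemma \ref{index}, $q_j$ is a $2$-torsion point of $F$.

So the Bertini involution fixes $q_9,\dots,q_n$. It lifts to an automorphism of $X$, which acts as $w\beta w^{-1}$. As $w$ is arbitrary, Lemma \ref{finite} completes the proof.
\end{proof}

\begin{corollary}\label{coble}
An unnodal Coble set is Cremona special.
\end{corollary}

\begin{proof}
The set is regular by Proposition \ref{basic}(3), and each $\calP_w$ is a Coble set. Any nine points of $\calP_w$ are singular on two different sextics, namely the Coble sextic and a double cubic. Apply Lemma \ref{index} and Proposition \ref{criterion}.
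\end{proof}

\subsection{From Halphen sets to Coble sets}

\begin{proposition}\label{three}
Let $\calP$ be a regular set of ten points on no cubic. If $\calP\setminus\{p_i\}$ is a Halphen set of index at most $2$ for $i=1,2,3$, then $\calP$ is a Coble set.
\end{proposition}

\begin{proof}
There is a unique cubic $F_i=0$ through $\calP\setminus\{p_i\}$, and it misses $p_i$. Its strict transform is irreducible, of class $f_i=-K+e_i$. We have $f_i\cdot f_j=1-\delta_{ij}$, so restriction to this curve gives $h^0(f_i+f_j)\le h^0(f_j)+1=2$ for $i\ne j$.

Suppose that no sextic is singular at all ten points. For $i=1,2,3$, Lemma \ref{index} gives a sextic $G_i\ne0$ which is singular along $\calP\setminus\{p_i\}$ and vanishes at $p_i$. No two of them are proportional. Since $G_i$, $G_j$ and $F_iF_j$ are sections of $f_i+f_j$, we get
\begin{equation}\label{span}
\langle F_2F_3,\,F_1F_3,\,F_1F_2\rangle\subset\langle G_1,G_2,G_3\rangle.
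\end{equation}
If $aF_2F_3+bF_1F_3+cF_1F_2$ is singular at $p_2$, so is the cubic $aF_3+cF_1$, and Lemma \ref{cubic} forces $a=c=0$. Likewise, a singularity at $p_3$ forces $a=b=0$. Hence the left side of \eqref{span} has dimension $3$ and does not contain $G_1$. This is absurd.

So, on the blow-up $Y$ of $p_1,\dots,p_9$, some $B\in|-2K_Y|$ is singular at $p_{10}$. The unique curve $F\in|-K_Y|$ is not a component of $B$, since otherwise $B=2F$ would miss $p_{10}$. As $B\cdot F=0$, each component $Z$ of $B$ lies in $K_Y^\perp=\bbE_8\oplus\bbZ K_Y$. Since $Y$ has no $(-2)$-curve, adjunction gives $Z^2\ge0$. So $Z\in|-kK_Y|$ for some $k$, and $k\ge2$ because $Z\ne F$. Thus $B$ is irreducible. It has arithmetic genus $1$, so $p_{10}$ is a double point of $B$. The strict transform of $B$ is then an irreducible member of $|-2K_X|$ of square $-4$, and hence the only member.
\end{proof}

\section{Cremona special sets of ten or more points}

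In this section we finish the proof of parts (A) and (B) of the Main Theorem.

\subsection{Sets on a cubic}
We use the fact that every vector of square $-2$ in $\bbE_{10}$ is a real root \cite[Proposition 5.10]{Kac}.

\begin{lemma}\label{arith}
Let $A$ be a finite abelian group generated by two elements. The kernel of any homomorphism $\phi\colon\bbE_{10}\to A$ contains a real root.
\end{lemma}

\begin{proof}
Put $m=|A|$, $L=\bbE_8\cap\ker\phi$ and $q(v)=-v^2/2$. Let $\ell$ be a prime. The image of $L$ in $\bbE_8/\ell\bbE_8$ has codimension at most $2$. Since $\bbE_8$ is unimodular, the intersection form has rank at least $4$ on this image.

It follows that there are $u,v\in L$ with $q(v)\equiv1$ and $u\cdot v\not\equiv0\pmod\ell$. Indeed, for odd $\ell$, a quadratic form of rank at least $2$ over $\bbF_\ell$ represents $1$, and we take $u=v$. For $\ell=2$, choose $x,y\in L$ with $x\cdot y$ odd. Then $q$ is odd on one of $x,y,x+y$; call it $v$, and let $u$ be one of the other two.

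For $k\ge1$ and $a\in\bbZ$ we have $q(v+a\ell^ku)\equiv q(v)-a\ell^k(u\cdot v)\pmod{\ell^{k+1}}$. So $q$ represents $1$ on $L$ modulo every power of $\ell$. By the Chinese remainder theorem, there are $v\in L$ and $b\in\bbZ$ with $q(v)=1+m^2b$.

The vectors $f=(3;1^8,1,0)$ and $f'=(3;1^8,0,1)$ of $\bbE_{10}$ are isotropic and orthogonal to $\bbE_8$, and $f\cdot f'=1$. Therefore
\[
\alpha=v+mf+mbf'
\]
satisfies $\alpha^2=-2$ and $\phi(\alpha)=0$.
\end{proof}

\begin{theorem}\label{harbourne}
A set of $n\ge10$ points on a cubic is Cremona special if and only if it is a Harbourne set.
\end{theorem}

\begin{proof}
A Harbourne set is regular by Proposition \ref{basic}(3). The group $\res(K^\perp)$ is a finitely generated subgroup of $\mathbb G_a$ in positive characteristic, so it is finite, and Lemma \ref{torelli} applies. This argument also works for $n=9$.

Conversely, let $\calP$ be Cremona special. It is regular and unnodal, so we need only show that the cubic is cuspidal and that $\cha\bbK>0$. By Proposition \ref{basic}(1), we may assume $n=10$. The class $f_i=-K+e_i$ is the pull-back of the anticanonical class of the blow-up of $\calP\setminus\{p_i\}$. By Theorem \ref{halphen} and Lemma \ref{index}, $\res(f_i)$ has finite order. The ten classes $f_i\in K^\perp$ are linearly independent, because $f_i\cdot f_j=1-\delta_{ij}$. Hence $\res(K^\perp)$ is finite.

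Unless $C$ is cuspidal and $\cha\bbK>0$, every finite subgroup of $\Pic^0(C)$ is generated by two elements. Lemma \ref{arith} then gives $w\in W$ with $\res(we_1)=\res(we_2)$. This says that two disjoint $(-1)$-curves meet $C$ at the same point, which is impossible.
\end{proof}

\subsection{Sets on no cubic}

\begin{theorem}\label{eleven}
Let $\calP$ be a Cremona special set of $n\ge11$ points which lies on no cubic and contains no exotic set. Then $\calP$ satisfies \textup{(iv)} of the Main Theorem.
\end{theorem}

\begin{proof}
Evaluations at the points of $\calP$ span the dual of the ten-dimensional space of cubic forms. So $\calP$ contains ten points on no cubic. They form a Cremona special set which is not exotic, hence a Coble set. Call them $p_2,\dots,p_{11}$, and let $p_1$ be any other point of $\calP$.

Up to a scalar, the eleven evaluations satisfy one linear relation. It involves $p_1$ and at least two more points, say $p_2$ and $p_3$. For $i=1,2,3$, removing $p_i$ therefore leaves ten points on no cubic. They too form a Coble set; let $G_i=0$ be its sextic. The $G_i$ have different singular loci, so no two are proportional.

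For distinct $i,j\le3$, the nine points left after removing $p_i$ and $p_j$ lie on a unique cubic $F_{ij}=0$, which misses $p_i$ and $p_j$. By Lemma \ref{index}, they form a Halphen set of index $2$, whose pencil is spanned by $G_i$ and $G_j$. Thus
\begin{equation}\label{squares}
F_{ij}^2\in\langle G_i,G_j\rangle.
\end{equation}
The cubics $F_{12},F_{13},F_{23}$ are three distinct members of the pencil $\langle u,v\rangle$ of cubics through $p_4,\dots,p_{11}$. If $\cha\bbK\ne2$, their squares are linearly independent, so they span $\langle G_1,G_2,G_3\rangle$. Then $G_1$ is a quadratic form in $u$ and $v$, contrary to its irreducibility.

Hence $\cha\bbK=2$. By \eqref{squares}, $F_{12}^2=aG_1+bG_2$, with $ab\ne0$ since the $G_i$ are irreducible. Differentiating, we see that $G_1$ and $G_2$ have the same critical points. So $p_1$ is a critical point of $G_1$.
\end{proof}

Part (A) now follows from Proposition \ref{basic} and Theorems \ref{halphen}, \ref{harbourne} and \ref{eleven}, since a Cremona special set of ten points on no cubic falls under (ii) or (v) by definition. Part (B) follows from Theorem \ref{halphen}, Corollary \ref{coble} and the proof of Theorem \ref{harbourne}.

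\section{Critical points of sextics in characteristic two}\label{sec:example}

We now assume $\cha\bbK=2$ and prove part (C).

\subsection{Sextics modulo squares}
The squares of cubic forms make up the subspace of sextic forms spanned by the ten monomials with even exponents. Let $\calV$ be the quotient by this subspace. It has dimension $18$ and carries a linear action of $\GL_3$.

The critical points of a sextic $G$ depend only on its class in $\calV$. Since Euler's relation reads $xG_x+yG_y+zG_z=0$, they are the zeros of a section $dG$ of $\Omega^1_{\bbP^2}(6)$. Let $\calU\subset\calV$ be the set of classes with exactly $21$ critical points, no three collinear.

\begin{lemma}\label{21}
The complement of $\calU$ is not Zariski dense in $\calV$.
\end{lemma}

\begin{proof}
The point $(0:0:1)$ is critical when the coefficients of $xz^5$ and $yz^5$ vanish. It is then a simple zero of $dG$, unless the coefficient of $xyz^4$ vanishes too. So the classes for which $dG$ has a non-simple zero form a set of dimension at most $2+15=17$.

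Modulo squares and $z^2$, we can write $G=xy\,h(x,y)^2+z\,g(x,y)$, with $\deg h=2$ and $\deg g=5$. The critical points on the line $z=0$ are the common zeros of $h$ and $g$. So three distinct points of a line impose six independent conditions. Collinear triples depend on five parameters, so the classes with three collinear critical points form a set of dimension at most $5+12=17$.

For every other class, the number of critical points is $c_2(\Omega^1_{\bbP^2}(6))=3-18+36=21$.
\end{proof}

Let $\calV_0\subset\calV$ be the subspace of classes for which the three coordinate points are critical. Its dimension is $12$. A basis is given by the sextic monomials $x^ay^bz^c$ whose exponents are at most $4$ and not all even. Define a linear involution $\sigma$ of $\calV_0$ by
\[
\sigma(x^ay^bz^c)=x^{4-a}y^{4-b}z^{4-c}.
\]
For $G$ in the span of these monomials,
\begin{equation}\label{cremona}
G(yz,zx,xy)=(xyz)^2\,(\sigma G)(x,y,z).
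\end{equation}
The factor $(xyz)^2$ has zero differential. So, outside the triangle $xyz=0$, the standard quadratic transformation carries critical points of $G$ to critical points of $\sigma G$.

\begin{proposition}\label{generic}
Suppose that $\bbK$ is uncountable. There is a regular set $\calQ$ of $21$ points such that, for every $w\in W_{21}$, the set $\calQ_w$ is the critical set of an element of $\calU$.
\end{proposition}

\begin{proof}
Define closed $\GL_3$-invariant subsets of $\calV$ by
\[
B_0=\overline{\calV\setminus\calU},\qquad B_{k+1}=B_k\cup\overline{\GL_3\cdot\sigma(B_k\cap\calV_0)}.
\]
We claim that $B_k\ne\calV$ for all $k$. For $k=0$ this is Lemma \ref{21}. Assume it for $k$. The set $\GL_3\cdot\calV_0$ contains $\calU$ and is therefore dense, so $B_k$ does not contain $\calV_0$. Thus $Z=\sigma(B_k\cap\calV_0)$ has dimension at most $11$. The involution $\sigma$ normalizes the image of the diagonal torus of $\GL_3$ in $\GL(\calV_0)$, so $Z$ is stable under this three-dimensional torus. Hence
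\[
\dim(\GL_3\cdot Z)\le9+11-3=17,
\]
which proves the claim.

Since $\bbK$ is uncountable, $\calU_\infty=\calV\setminus\bigcup_kB_k$ is not empty. It is contained in $\calU$ and stable under $\GL_3$, and $\sigma$ preserves $\calU_\infty\cap\calV_0$.

Consider the ordered critical sets of the elements of $\calU_\infty$. Each of them defines a good basis. This collection of sets is stable under permutations and projective transformations. It is also stable under the quadratic transformation centered at the first three points. Indeed, we may assume that these are the coordinate points, so that the sextic $G$ lies in $\calV_0$. By \eqref{cremona}, the transformed set consists of $21$ distinct critical points of $\sigma G\in\calU_\infty$, and so is the whole critical set of $\sigma G$. By induction on the length of $w$ and Lemma \ref{good}, any set $\calQ$ in the collection has the required properties.
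\end{proof}

\subsection{Proof of part (C)}
Suppose first that $\bbK$ is uncountable, and take $\calQ$ as in Proposition \ref{generic}.

\emph{Any nine points of any $\calQ_w$ form a Halphen set of index at most $2$.} If they lie on two cubics, the index is $1$ by Lemma \ref{index}. Otherwise they impose independent conditions on cubics. Let $G$ be a sextic with critical set $\calQ_w$, and choose a cubic form $Q$ such that $G+Q^2$ vanishes at the nine points. Then $G+Q^2$ is singular at these points, and it is not a square. The square of the cubic through them is a second sextic singular there, so Lemma \ref{index} applies again.

\emph{The set $\calQ$ lies on no cubic.} Let $G$ be a sextic with critical set $\calQ$. A cubic through $\calQ$ would be irreducible by Lemma \ref{cubic}. It would share $21>15$ points with each of the quintics $G_x,G_y,G_z$, and so would divide them. Then $G$ would have infinitely many critical points.

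We can therefore order $\calQ$ so that its first ten points lie on no cubic. Let $\calP$ consist of the first eleven. It is regular, and for $w\in W_{11}$ the set $\calP_w$ consists of the first eleven points of $\calQ_w$. By Proposition \ref{criterion}, $\calP$ is Cremona special. By construction $|-K|=\emptyset$. By Proposition \ref{three}, the first ten points form a Coble set. The only sextic singular along them is the Coble sextic, which is not singular at $p_{11}$. Hence $|-2K|=\emptyset$.

Now let $\bbK$ be any algebraically closed field of characteristic $2$. Construct $\calP$ over an uncountable algebraically closed extension, and put $\Gamma=\Aut(X)^*\subset W_{11}$. By \eqref{orbit}, we obtain a finite family of ordered sets $\calP_\xi$, indexed by the cosets $\xi\in\Gamma\backslash W_{11}$, such that:
\begin{itemize}
\item each $\calP_\xi$ consists of eleven distinct points, no three collinear;
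\item $\calP_{\xi s_j}$ is projectively equivalent to the transform of $\calP_\xi$ by $s_j$;
\item $\calP_\Gamma$ lies on no cubic, and no sextic is singular along it.
\end{itemize}
These conditions on the family define a nonempty constructible set over $\bbF_2$. By the Nullstellensatz it has a $\bbK$-point. For the resulting family over $\bbK$, the set $\calP_\Gamma$ is regular by Lemma \ref{good}, and \eqref{orbit} shows that every element of $\Gamma$ is induced by an automorphism of its blow-up. This completes the proof of the Main Theorem. \qed

\section{The original argument and the remaining question}\label{sec:gap}

We end by locating the two steps of \cite{CD} which correspond to cases (iv) and (v). The numbering is that of the arXiv version.

\subsection{Eleven points}
In \cite[\S5.7]{CD}, an eleventh point is excluded in characteristic $2$ by a Chern class computation. It concerns the inseparable double cover defined by a product $G_1\cdots G_9$ of Coble sextics, and assumes that this cover has isolated singularities because the product is reduced. In our example $G_i=G+Q_i^2$ for suitable cubics $Q_i$, so
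\[
d(G_1\cdots G_9)=\Bigl(\sum_i\prod_{j\ne i}G_j\Bigr)\,dG
\]
vanishes along a curve. The singularities are therefore not isolated.

\subsection{Ten points}
By Theorem \ref{halphen}, all nine-point subsets of an exotic set are Halphen sets, and by Proposition \ref{three} at most two of them have index $2$. In \cite[\S5.5]{CD} it is claimed that all the indices equal $2$. The argument there uses only that $\calP$ lies on no cubic and that $\calP\setminus\{p_1\}$ and $\calP\setminus\{p_2\}$ are unnodal Halphen sets of index greater than $1$.

These hypotheses do not imply the claim. Over $\mathbb C$, choose $p_2,\dots,p_{10}$ on a smooth cubic so that $\epsilon$ has order $3$ and $\res$ is injective on $\bbE_8$. No class of square $-2$ in $K^\perp$ lies in the kernel of $\res$, so this is an unnodal, hence regular, Halphen set of index $3$. Let $S$ be the blow-up of $p_3,\dots,p_{10}$. The points of order $3$ on the smooth members of $|-K_S|$ form a curve through $p_2$, \'etale over the base of the pencil. Take $p_1$ very general on the component containing $p_2$. By semicontinuity and Lemma \ref{index}, $(p_1,p_3,\dots,p_{10})$ is also an unnodal Halphen set of index $3$. The ten points lie on no cubic, because $p_1$ and $p_2$ lie on different members of $|-K_S|$.

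\begin{remark}
Over $\overline{\bbF}_p$, every regular set is Cremona special. This follows from \eqref{orbit}, because all the $\calP_w$ can be defined over one finite field. Excluding exotic sets over $\overline{\bbF}_p$ thus amounts to finding an effective real root for every set of ten points which is not a Coble set and lies on no cubic. We do not know how to do this, nor how to exclude exotic sets in characteristic $0$.
\end{remark}

\end{document}
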